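# Critical random intersection graphs: one scaling limit for all clustering regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that critical random intersection graphs with $n$ individuals and $m$ communities converge to the continuum Erdős–Rényi graph whenever $\min(n,m)\to\infty$. The convergence holds in the $\ell^q$ Gromov–Hausdorff–Prokhorov topology for every $q>3$, and this range is optimal. Individuals and communities may carry weights, subject to a third moment condition. We also bound the $k$-th largest diameter with optimal exponents. Finally, we show that the largest components become asymptotically equivalent to those of the Erdős–Rényi graph exactly when $m\gg n^{7/3}$. These results settle both problems raised in the discussion section of Wang's paper on this model.

## 1 Background

The components of the critical Erdős–Rényi graph, viewed as metric spaces, have a scaling limit, found by Addario-Berry, Broutin and Goldschmidt [ABG12]. Their convergence holds in an $\ell^4$ sense. It therefore controls all components at once and gives, for instance, the limit law of the diameter. Wang [W25] obtained scaling limits for random intersection graphs, in which clustering can be strong. Those limits hold in the product topology, which sees finitely many components at a time. The $\ell^4$ convergence was left open there, because the conditional law of a component appeared intractable. We prove it here, in a stronger form and for a larger class of graphs.

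Let $\mathcal V$ be a set of $n$ *individuals* and $\mathcal U$ a set of $m$ *communities*. In the bipartite graph $B(n,m,p)$, each individual is joined to each community independently with probability $p$. The *random intersection graph* $G(n,m,p)$ of [KSS99] has vertex set $\mathcal V$, and two individuals are adjacent in it when they share a community.

Sections 1.1 and 1.2 describe the known regimes and the limit object. The results are stated in Section 2 and proved in Section 3. The appendix lists the standard tools we use.

### 1.1 Critical window and clustering regimes

The phase transition occurs at $nmp^2=1$. Theorems 2.1–2.3 of [W25] treat three regimes separately:

- *light clustering*, where $m/n\to\infty$;
- *heavy clustering*, where $m/n\to0$;
- *moderate clustering*, where $m/n=\theta+o(n^{-1/3})$ for some $\theta\in(0,\infty)$.

Component sizes in the light and heavy regimes were studied earlier by Federico [F19].

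All three regimes are covered by one parametrisation. Put
$$N=\min(n,m),\qquad \varepsilon=\big(n^{-1/2}+m^{-1/2}\big)^{2/3}.$$
We will see that the critical window is $nmp^2=1+O(\varepsilon)$. Distances in it are of order $1/\varepsilon$, and the large components contain of order $\sqrt{n/\varepsilon}$ individuals.

### 1.2 The continuum Erdős–Rényi graph

Let $\mathcal G(\lambda)=(\mathcal C_k)_{k\ge1}$ be the Gromov–Hausdorff–Prokhorov (GHP) limit of the ranked components of $G(n,n^{-1}+\lambda n^{-4/3})$, with distances multiplied by $n^{-1/3}$ and counting measures by $n^{-2/3}$. See [ABG12] and [ABGM17, Section 4]. The object called $\mathcal G^{\rm ER}(\lambda)$ in [W25] is our $\mathcal G(2\lambda)$.

We use the following facts from [A97, ABG12].

- Each $\mathcal C_k$ is compact, and its measure has full support.
- The masses $\zeta_1>\zeta_2>\cdots$ are the lengths of the excursions of $\mathcal S_t=W_t+\lambda t-t^2/2$ above its running infimum, where $W$ is a Brownian motion.
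- Given $\mathcal S$, the surpluses $s_k$ are independent Poisson variables whose means are the areas of these excursions.
- Given the masses and surpluses, the components are independent. In a component of mass $x$ and surplus $0$, the distance between two independent random points exceeds $t\sqrt x$ with probability $e^{-t^2/2}$.

The *$\ell^q$-GHP topology* is defined on sequences of compact measured metric spaces with $\sum_k(\operatorname{diam}^q+\operatorname{mass}^q)<\infty$. It is induced by the distance $\big(\sum_k\delta_{\rm GHP}(X_k,X'_k)^q\big)^{1/q}$, and it becomes stronger as $q$ decreases. Finite sequences are completed by one-point spaces of mass zero.

## 2 Main results

Let $\mathsf C_1,\mathsf C_2,\dots$ be the components of the intersection graph in decreasing order of size, with ties broken by smallest label. Let $d_{\rm gr}$ be the graph distance and $\mu_k$ the counting measure on $\mathsf C_k$.

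**Theorem 2.1 (Scaling limit in all regimes).** *Suppose that $N\to\infty$ and $nmp^2=1+(\lambda+o(1))\varepsilon$ for some $\lambda\in\mathbb R$. Then, for every $q>3$,*
$$\Big(\mathsf C_k,\ \varepsilon\, d_{\rm gr},\ \sqrt{\varepsilon/n}\,\mu_k\Big)_{k\ge1}\ \Longrightarrow\ \mathcal G(\lambda)$$
*in the $\ell^q$-GHP topology.*

Nothing is assumed about $m/n$. The condition $N\to\infty$ is needed because every component has diameter at most $N$. The range $q>3$ is optimal by Proposition 2.5.

Theorem 2.1 is a special case of a result for weighted graphs. Give each vertex $v$ a weight $w_v>0$, which may depend on $n$ and $m$. Join $i\in\mathcal V$ to $j\in\mathcal U$ independently with probability
$$1-\exp\big(-\gamma w_iw_j/\sqrt{nm}\big).$$
Call the bipartite graph $B$ and its intersection graph $G$. By changing $\gamma$, we may and do assume that $\sum_{\mathcal V}w_i^2=n$ and $\sum_{\mathcal U}w_j^2=m$.

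Give individual $i$ the mass $f_i$, where either $f\equiv1$ or $f=w$. The measure $\mu_k$ and the ranking of the components now refer to these masses. Set
$$\varepsilon=\Big(n^{-3/2}\sum_{\mathcal V}w_i^3+m^{-3/2}\sum_{\mathcal U}w_j^3\Big)^{2/3},\qquad M=\frac1{\sqrt{\varepsilon n}}\sum_{\mathcal V}f_iw_i .$$
Our assumptions are that $N\to\infty$ and
$$\sum_{\mathcal V}w_i^3=O(n),\quad \sum_{\mathcal U}w_j^3=O(m),\quad \max_{\mathcal V}w_i=o(n^{1/3}),\quad \max_{\mathcal U}w_j=o(m^{1/3}), \tag{W}$$
$$\gamma^2=1+(\lambda+o(1))\varepsilon. \tag{C}$$
Normalised i.i.d. weights with a finite third moment satisfy (W) almost surely.

**Theorem 2.2 (Scaling limit with weights).** *Under (W) and (C), for every $q>3$,*
$$\big(\mathsf C_k,\ \varepsilon\, d_{\rm gr},\ M^{-1}\mu_k\big)_{k\ge1}\ \Longrightarrow\ \mathcal G(\lambda)$$
*in the $\ell^q$-GHP topology.*

Letting $m$ grow very fast gives a result for rank-one random graphs.

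**Corollary 2.3.** *Join $i,i'\in\mathcal V$ independently with probability $1-\exp(-\gamma^2w_iw_{i'}/n)$. Assume the conditions on $\mathcal V$ in (W), and assume (C) with $\varepsilon=(n^{-3/2}\sum_{\mathcal V}w_i^3)^{2/3}$. Then the conclusion of Theorem 2.2 holds for this graph.*

### 2.1 Diameters

Let $D_1\ge D_2\ge\cdots$ be the diameters of the components of $G$, in decreasing order.

**Theorem 2.4 (Ranked diameters).** *Under (W) and (C), there are $c,A_0>0$ such that, for all large $N$, all $k\ge1$ and all $A\ge A_0$,*
$$\mathbb P\big(\varepsilon D_k\ge Ak^{-1/3}\big)\le\exp\big(-cA^{3/2}k\big). \tag{2.1}$$
*Moreover, $\varepsilon D_1$ converges in distribution to $\max_k\operatorname{diam}\mathcal C_k$, and all its exponential moments converge.*

The next proposition shows that the exponents $1/3$ and $3/2$ in (2.1) cannot be improved. It also shows that $\mathcal G(\lambda)$ does not belong to the $\ell^q$ space when $q\le3$.

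**Proposition 2.5.** *Almost surely, $\sum_k(\operatorname{diam}\mathcal C_k)^3=\infty$. Moreover, there is $C<\infty$ such that $\mathbb P(\max_k\operatorname{diam}\mathcal C_k\ge A)\ge \exp(-CA^{3/2})$ for all $A\ge1$.*

### 2.2 Asymptotic equivalence of the largest components

Let $p_e=1-(1-p^2)^m$ be the edge probability of $G(n,m,p)$. For $m=n^\alpha$, the threshold at which $G(n,m,p)$ and $G(n,p_e)$ become close in total variation is $\alpha=3$ [BBN20]. Wang [W25, Section 2.4] asked for the threshold when only the largest components are compared, and whether it lies below $3$. The threshold is $7/3$, and the transition can be computed.

**Theorem 2.6.** *Suppose that $n\to\infty$, $m/n\to\infty$, $nmp^2=1+(\lambda+o(1))n^{-1/3}$ and $n^{7/6}m^{-1/2}\to a\in[0,\infty]$. Fix $K\ge1$. The total variation distance between the laws of the $K$ largest components of $G(n,m,p)$ and of $G(n,p_e)$, as labelled graphs, converges to*
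$$1-\mathbb E\exp\Big(-\frac a2\,(\zeta_1+\dots+\zeta_K)\Big).$$
*In particular, it tends to $0$ if and only if $m/n^{7/3}\to\infty$.*

### 2.3 Discussion

**Earlier results.** Theorem 2.1 contains the three scaling limits of [W25]. In the moderate regime, $\varepsilon\sim\kappa_\theta^2n^{-1/3}$ with $\kappa_\theta=(1+\theta^{-1/2})^{1/3}$, which recovers the constants found there.

For inhomogeneous bipartite models, Clancy [C24a, C24b] determined the component sizes. Haig and Wang [HW25] obtained metric limits for i.i.d. weights in the moderate regime, including heavy-tailed weights.

For rank-one graphs, Broutin, Duquesne and Wang [BDW21] proved convergence in the product topology under general conditions. Bhamidi, Sen and Wang [BSW17] proved $\ell^4$ convergence when $\max w_i=o(n^{1/48-\eta})$ and the smallest weight is at least a negative power of $n$. Corollary 2.3 removes the lower bound and replaces $1/48-\eta$ by $1/3$.

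For the Erdős–Rényi graph, the case $k=1$ of (2.1) is due to Nachmias and Peres [NP08, Proposition 1.4].

**The weight condition.** Already for rank-one graphs, weights of order $n^{1/3}$ produce different limits [AL98, BDW21]. So the bound on the maximum in (W) cannot be dropped. We do not treat those non-Brownian limits.

**Sources of the methods.** Counting edges with two disjoint arms by the BK inequality is an idea from Chatterjee, Hanson and Sosoe [CHS21] and Blanc-Renaudie [B23]. We apply it on a scale that depends on $A$ and $k$. The thin-level argument in Lemma 3.2 comes from [NP08, Lemma 6.2]. The use of a lower mass bound to reach the GHP topology follows [ALW16].

The exploration is a bipartite version of the walks in [AL98, L19, BDW21]; see also [C24b, HW25]. The link between random trees and the birthday problem is due to Camarri and Pitman [CP00]. The limit law in Proposition 3.4 is of the form found for the Erdős–Rényi graph in [ABG10].

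## 3 Proof of the main results

Section 3.2 bounds long paths and shows that balls are not too light. Section 3.3 finds the masses and surpluses of the components. Section 3.4 computes the distances inside a component from an exact formula, so that no height process is needed. These ingredients are combined in Section 3.5. Proposition 2.5 and Theorem 2.6 are proved in Sections 3.6 and 3.7.

### 3.1 Notation

Assume (W) and (C). Put $z_i=w_i\sqrt{\gamma/n}$ on $\mathcal V$ and $z_j=w_j\sqrt{\gamma/m}$ on $\mathcal U$, so that $ij$ is an edge with probability $1-e^{-z_iz_j}$. Write $z(V)=\sum_{v\in V}z_v$, define $f(V)$ likewise, and let $L=\varepsilon^{-1/2}$. By (W) and Hölder's inequality,
$$\sum_{\mathcal V}z_i^2=\sum_{\mathcal U}z_j^2=\gamma,\qquad \tau:=\sum_v z_v^3\sim\varepsilon^{3/2}\asymp N^{-1/2},\qquad z_*:=\max_v z_v=o(1/L),$$
$$M\sim L\sum_{\mathcal V}f_iz_i\asymp L\sqrt n,\qquad \max_i f_i=o(M).$$

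Let $\hat{\mathsf C}_k$ be the component of $B$ that contains $\mathsf C_k$. Let $d$ be $\varepsilon/2$ times the graph distance of $B$. On $\mathcal V$ we have $d=\varepsilon\,d_{\rm gr}$.

Paths are self-avoiding. The constants $c,C>0$ may change from line to line, and all inequalities are meant for large $N$.

### 3.2 Long paths and thin balls

Let $\psi_r(v)$ be the probability that $B$ contains a path of $r$ edges starting at $v$.

**Lemma 3.1.** *For $2\le r\le1/\varepsilon$ and every vertex $v$, we have $1-\psi_r(v)\ge\exp(-Cz_v/(\tau r))$.*

*Proof.* A path of length $r+1$ from $v$ requires a neighbour $u$ of $v$ that starts a path of length $r$ avoiding $v$. By Harris's inequality and convexity,
$$1-\psi_{r+1}(v)\ge\prod_u\Big(1-(1-e^{-z_uz_v})\psi_r(u)\Big)\ge\exp\Big(-z_v\sum_uz_u\psi_r(u)\Big), \tag{3.1}$$
where $u$ ranges over the side opposite to $v$.

Let $\mathcal W$ be a side with $N$ vertices, and put $a_r=\sum_{\mathcal W}z_u\psi_r(u)$. This sequence is non-increasing, and $a_0\le\sqrt{\gamma N}\le C/\tau$. By (3.1), the analogous sum over the other side at length $r+1$ is at most $\gamma a_r$. Hence
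$$a_{r+2}\le\sum_{u\in\mathcal W}z_u\big(1-e^{-\gamma z_ua_r}\big).$$

By (W), there is a constant $R$ such that $\mathcal W'=\{u\in\mathcal W:w_u\le R\}$ satisfies $\sum_{\mathcal W'}w_u^2\ge N/2$. Hölder's inequality then gives $\sum_{\mathcal W'}z_u^3\ge c\tau$. On $\mathcal W'$ the quantities $\gamma z_ua_r$ are bounded, and $1-e^{-x}\le x-cx^2$ for bounded $x\ge0$. Therefore
$$a_{r+2}\le\gamma^2a_r-c\tau a_r^2\le(1+C\varepsilon)a_r-c\tau a_r^2 .$$
As long as $a_r\ge 2C\varepsilon/(c\tau)$, this implies $1/a_{r+2}\ge1/a_r+c\tau/2$. By monotonicity, $a_r\le C/(\tau(r+1))$ for $0\le r\le1/\varepsilon$.

Finally, (3.1) bounds $1-\psi_r(v)$ from below by $e^{-\gamma z_va_{r-2}}$ if $v\in\mathcal W$, and by $e^{-z_va_{r-1}}$ otherwise. ∎

For a pair $e=ij$, let $E_e(r)$ be the event that $e$ is present and that there are paths of length $r$ from $i$ and from $j$, edge-disjoint from each other and from $e$. By the BK inequality and Lemma 3.1, for $2\le r\le1/\varepsilon$,
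$$\frac1r\sum_e\mathbb P(E_e(r))\le\frac1r\sum_{i,j}z_iz_j\,\psi_r(i)\psi_r(j)\le\frac{C}{\tau^2r^3}\le\frac{C_1}{(\varepsilon r)^3}. \tag{3.2}$$

*Proof of (2.1).* Suppose that $B$ contains $J$ edge-disjoint paths of length $3r$. Choose one of the $r$ middle edges from each path. This produces at least $J!\,r^J$ ordered tuples $(e_1,\dots,e_J)$ for which the events $E_{e_1}(r),\dots,E_{e_J}(r)$ occur disjointly. By the inequalities of Markov and BK, and by (3.2),
$$\mathbb P(\text{there are $J$ edge-disjoint paths of length }3r)\le\frac{(C_1(\varepsilon r)^{-3})^J}{J!}\le\Big(\frac{eC_1}{J(\varepsilon r)^3}\Big)^J. \tag{3.3}$$

Fix a small constant $b>0$, and put $j=\lfloor bA^{3/2}\rfloor$ and $\ell=Ak^{-1/3}/\varepsilon$. Choose $A_0$ so that $j\ge bA^{3/2}/2\ge A\ge1$ for $A\ge A_0$. If $D_k\ge\ell$, then $B$ contains $k$ vertex-disjoint paths, each of length at least $\ell$.

Suppose first that $\ell\ge6j$. Then $r=\lfloor\ell/(3j)\rfloor$ satisfies $2\le r\le1/\varepsilon$ and $r\ge\ell/(6j)$. Cutting the paths gives $J=jk$ edge-disjoint paths of length $3r$, and
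$$\frac1{J(\varepsilon r)^3}\le\frac{216j^2}{A^3}\le216b^2.$$
For small $b$, the bound (3.3) is at most $e^{-jk}$, which gives (2.1).

Suppose next that $\ell<6j$. The total length of the $k$ paths is then at least
$$k\ell=\frac{A^3}{\varepsilon^3\ell^2}>\frac{1}{36b^2\varepsilon^3}.$$
This exceeds $2N$ for small $b$. But vertex-disjoint paths in $B$ have at most $2N$ edges in total, so the event is empty. ∎

Let $\mathcal T(\delta,\eta)$ be the event that some vertex $v$ has both of the following properties: its component contains a vertex at $d$-distance at least $\delta$ from $v$, and $z(\{u:d(u,v)\le\delta\})\le\eta L$.

**Lemma 3.2.** *For every $\delta\in(0,1)$, we have $\lim_{\eta\to0}\limsup_{N\to\infty}\mathbb P(\mathcal T(\delta,\eta))=0$.*

*Proof.* Let $r=\lfloor\delta/(4\varepsilon)\rfloor$. For a pair $e=ij$, let $\mathcal L_t$ be the set of vertices at graph distance $t$ from $\{i,j\}$ in $B$. Let $\mathcal F_t$ record the states of all pairs with an endpoint in $\mathcal L_0\cup\dots\cup\mathcal L_{t-1}$. Call $e$ *bad* if

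- (a) $E_e(r)$ is realised by edges recorded in $\mathcal F_r$, and
- (b) $\mathcal L_{2r}\ne\varnothing$ and $\sum_{t=r}^{2r}z(\mathcal L_t)\le\eta L$.

On $\mathcal T(\delta,\eta)$, take a geodesic $v=v_0,\dots,v_{4r}$. Each edge $v_lv_{l+1}$ with $r\le l<2r$ is bad, so there are at least $r$ bad edges.

We now bound the probability of (b) given $\mathcal F_r$. Put $h=\lceil2\eta L/(\tau r)\rceil$. Then $r/h\to\delta^2/(32\eta)$, so $2\le h\le r$ for small $\eta$ and large $N$. Call level $t$ *thin* if $z(\mathcal L_t)\le\tau h$.

If $\mathcal L_{t+h}\neq\varnothing$, then some vertex of $\mathcal L_t$ starts a path of length $h$ made of pairs not recorded in $\mathcal F_t$. So at a thin level, Harris's inequality and Lemma 3.1 give
$$\mathbb P(\mathcal L_{t+h}=\varnothing\mid\mathcal F_t)\ge\prod_{u\in\mathcal L_t}(1-\psi_h(u))\ge e^{-C}.$$

Let $t_1$ be the first thin level from $r$ onwards, and let $t_{l+1}$ be the first thin level from $t_l+h$ onwards. These are stopping times. Under (b), at most $r/2$ levels in $[r,2r]$ fail to be thin, so at least $r/(2h)$ of the $t_l$ lie in $[r,2r]$. For all of these except the last, $\mathcal L_{t_l+h}\ne\varnothing$. Therefore
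$$\mathbb P(\text{(b)}\mid\mathcal F_r)\le(1-e^{-C})^{r/(2h)-1}.$$
Markov's inequality for the number of bad edges, together with (3.2), gives
$$\limsup_{N\to\infty}\mathbb P(\mathcal T(\delta,\eta))\le C\delta^{-3}e^{-c\delta^2/\eta}.\qquad ∎$$

### 3.3 Convergence of the exploration process

From now on we regard $B$ as a multigraph, with independent Poisson$(z_iz_j)$ numbers of edges between $i$ and $j$. This changes neither components nor distances. The *surplus* of a connected multigraph is its number of edges, minus its number of vertices, plus one. Put $x_k=f(\mathsf C_k)/M$, and let $\hat s_k$ be the surplus of $\hat{\mathsf C}_k$.

**Proposition 3.3.** *The following hold.*

1. *$(x_k,\hat s_k)_{k\ge1}\Rightarrow(\zeta_k,s_k)_{k\ge1}$ in the product topology.*
2. *For each $k$, the quantities $z(\hat{\mathsf C}_k\cap\mathcal V)/L$, $z(\hat{\mathsf C}_k\cap\mathcal U)/L$ and $\varepsilon^{-1}\sum_{v\in\hat{\mathsf C}_k}z_v^2$ are all equal to $x_k+o_{\mathbb P}(1)$.*
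3. *Both $\sum_{k>K}x_k^2$ and $\sup_{k>K}z(\hat{\mathsf C}_k)/L$ tend to $0$ in probability as $N\to\infty$ and then $K\to\infty$.*

*Proof.* **The exploration.** We keep a queue of communities and scan them one at a time. Community $j$ takes time $z_j$ to scan. Let $Q(t)$ be the scanning time remaining in the queue at time $t$.

Each undiscovered individual $i$ is discovered at rate $z_i$. If community $j$ is being scanned at that moment, this creates an edge $ij$. If the queue is empty, then $i$ starts a new component. When $i$ is discovered, we reveal all its remaining edges at once:

- It has a Poisson$(z_it')$ number of further edges to each community in the queue whose remaining scanning time is $t'$.
- It has a Poisson$(z_iz_j)$ number of edges to each undiscovered community $j$. The communities reached in this way join the queue.

Each pair $ij$ is exposed to a total intensity $z_iz_j$, so this procedure generates $B$.

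By lack of memory, the procedure can be driven by independent exponential variables $\xi_v$ with rates $z_v$. For a function $g\ge0$ on the vertices, put
$$X_g(t)=\sum_{i\in\mathcal V}g_i\mathbf 1_{\{\xi_i\le t\}},\qquad Y_g(t)=\sum_{j\in\mathcal U}g_j\mathbf 1_{\{\xi_j\le t\}},\qquad X=X_z,\quad Y=Y_z .$$
Individual $i$ is discovered at time $\xi_i$. It brings in the communities $j$ with $X(\xi_i-)<\xi_j\le X(\xi_i)$. Consequently,
$$Q(t)=Z(t)-\inf_{u\le t}Z(u),\qquad\text{where } Z(t)=Y(X(t))-t .$$

The components that meet $\mathcal V$ correspond to the busy periods $[t_-,t_+]$ of the queue, with $t_-=t_+$ for an isolated individual. Given all the $\xi_v$, their surpluses are independent Poisson variables with means
$$\int_{[t_-,t_+]}Q(t-)\,dX(t)+O\big(z_*(t_+-t_-)\big). \tag{3.4}$$
The error term accounts for repeated edges to newly discovered communities.

**Limit of the walk.** Passing to a subsequence, assume that $L^3\sum_{\mathcal V}z_i^3\to\theta$. Then $L^3\sum_{\mathcal U}z_j^3\to1-\theta$. Since $Lz_*\to0$,
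$$\mathbb EX_g(Lt)\sim Lt\sum_{\mathcal V}g_iz_i,\qquad \operatorname{Var}X_g(Lt)\le Lt\,\max g\sum_{\mathcal V}g_iz_i,$$
and the same holds for $Y_g$. By Chebyshev's inequality and monotonicity, uniformly on compact sets in probability,
$$\frac{X(Lt)}L,\ \frac{Y(Lt)}L,\ \frac{X_f(Lt)}M\to t,\qquad \frac{X_{z^2}(Lt)}\varepsilon\to\theta t,\qquad\frac{Y_{z^2}(Lt)}\varepsilon\to(1-\theta)t. \tag{3.5}$$

The process $X(t)-\gamma t+\int_0^tX_{z^2}(u)\,du$ is a martingale. Multiply it by $L$ and evaluate it at time $Lt$. Its jumps are then at most $Lz_*\to0$. Its predictable quadratic variation is $L^2\sum_{\mathcal V}z_i^3\min(Lt,\xi_i)$, which tends to $\theta t$ in $L^1$. The martingale central limit theorem and (3.5) give
$$L\big(X(Lt)-\gamma Lt\big)\Rightarrow\sqrt\theta\,W'_t-\theta t^2/2 ,$$
where $W'$ is a Brownian motion. The same holds for $Y$, with $1-\theta$ in place of $\theta$ and an independent Brownian motion. Now write
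$$Z(t)=\big[Y(X(t))-\gamma X(t)\big]+\gamma\big[X(t)-\gamma t\big]+(\gamma^2-1)t .$$
By (C) and (3.5), we obtain $LZ(L\,\cdot)\Rightarrow\mathcal S$, locally uniformly.

Almost surely, the running infimum of $\mathcal S$ is non-constant on every interval that abuts an excursion from outside. As in [A97], it follows that busy periods of length of order $L$ that start before time $LT$ converge, after rescaling, to the excursion intervals of $\mathcal S$ that start before $T$. By (3.5), the means (3.4) converge jointly to the excursion areas.

**Early components.** Let $t_T$ be the first time from $LT$ onwards at which the queue is empty. Since $\mathcal S_t\to-\infty$, the ratio $t_T/L$ is tight. Call a component *early* if it is found by time $t_T$, and *late* otherwise.

By (3.5), the rescaled mass of an early component equals $(t_+-t_-)/L+o_{\mathbb P}(1)$, uniformly over all early components. So do the three quantities in statement 2. Also, the total rescaled mass of the early components is tight.

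**Late components.** Given the exploration up to $t_T$, the pairs of undiscovered vertices have their original law. Let $\gamma'$ be the product, over the two sides, of the sums of $z_v^2$ over undiscovered vertices. By (3.5),
$$\gamma'\le\big(\gamma-X_{z^2}(LT)\big)\big(\gamma-Y_{z^2}(X(LT))\big)=1+(\lambda-T+o_{\mathbb P}(1))\varepsilon .$$
When $\gamma'<1$, summing over paths shows that two distinct undiscovered vertices $u,v$ are connected with conditional probability at most $Cz_uz_v/(1-\gamma')$.

Take $T>\lambda+1$. On an event of probability tending to $1$, we deduce that
$$\mathbb E\Big[\sum_{\hat{\mathsf C}\text{ late}}\Big(\frac{f(\hat{\mathsf C}\cap\mathcal V)^2}{M^2}+\frac{z(\hat{\mathsf C})^2}{L^2}\Big)\,\Big|\,\text{exploration up to }t_T\Big]\le C\varepsilon+\frac C{T-\lambda-1}. \tag{3.6}$$
Here the diagonal terms contribute $O(\varepsilon)$, because $\sum f_i^2=n$.

For large $T$, any fixed number of top-ranked components are therefore early, with probability close to $1$. This proves statements 1 and 2.

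For statement 3, the late components are handled by (3.6). The early components of rank above $K$ contribute at most $x_K$ times a tight variable to the sum of squares. Their weights are at most $(2x_K+o_{\mathbb P}(1))L$. Since $x_K\Rightarrow\zeta_K$ and $\zeta_K\to0$, the statement follows. ∎

### 3.4 Distances in a conditioned component

Fix non-empty sets $V_1\subset\mathcal V$ and $V_2\subset\mathcal U$. Put $\pi_v=z_v/z(V_l)$ for $v\in V_l$, and
$$\sigma_l^2=\sum_{v\in V_l}\pi_v^2,\qquad\sigma^2=\sigma_1^2+\sigma_2^2,\qquad\pi_*=\max_v\pi_v .$$
Let $H$ be the restriction of $B$ to $V_1\cup V_2$, conditioned to be connected with surplus $s$. Write $d_H$ for its graph distance. Constants in this section depend only on $s$ and $J$.

**Proposition 3.4.** *For each $s\ge0$ and $J\ge2$, there is a law $\nu_{s,J}$ with the following property. Along any sequence for which $\pi_*/\sigma\to0$, and for any distinct vertices $v_1,\dots,v_J\in V_1\cup V_2$,*
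$$\Big(\frac\sigma2\,d_H(v_a,v_b)\Big)_{a,b\le J}\Longrightarrow\nu_{s,J}.$$

*Proof.* Since $\sigma^2\le2\pi_*$, we have $\sigma\to0$. Call $v_1,\dots,v_J$ *marked*. The *skeleton* of $H$ is obtained by repeatedly deleting unmarked vertices of degree one. It has surplus $s$, and it has the same distances between marked vertices as $H$.

**Step 1: the law of the skeleton.** The number of edges of $H$ is fixed. So the probability of a given value of $H$ is proportional to $\prod_v\pi_v^{\deg v}/\prod_e\mathrm{mult}(e)!$, where $\mathrm{mult}$ denotes edge multiplicity.

A multigraph with skeleton $\mathsf S$ is the union of $\mathsf S$ and a spanning forest in which each tree contains exactly one vertex of $\mathsf S$. We sum over these forests by the matrix-tree theorem, with conductance $\pi_u\pi_v$ between vertices on opposite sides.

Let $\alpha_l=\pi(\mathsf S\cap V_l)$. Remove the factor $\pi_u$ from row $u$ of the relevant minor of the Laplacian. What remains is $I-P$, where $P_{uv}=\pi_v$ if $u$ and $v$ are on opposite sides, and $P_{uv}=0$ otherwise. The only possible non-zero eigenvalues of $P$ are $\pm\sqrt{(1-\alpha_1)(1-\alpha_2)}$. So the forest sum equals
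$$(\alpha_1+\alpha_2-\alpha_1\alpha_2)\prod_{v\notin\mathsf S}\pi_v .$$
Dividing by the constant $\prod_v\pi_v$, we find that the probability of the skeleton $\mathsf S$ is proportional to
$$\omega(\mathsf S)=\frac{\alpha_1+\alpha_2-\alpha_1\alpha_2}{\prod_e\mathrm{mult}(e)!}\prod_{v\in\mathsf S}\pi_v^{\deg_{\mathsf S}(v)-1}. \tag{3.7}$$

**Step 2: shapes.** The *nodes* of $\mathsf S$ are its marked vertices and its vertices of degree at least $3$. Suppressing all other vertices gives a multigraph $\Gamma$, possibly with loops, in which only the marked vertices keep their labels. We call $\Gamma$ the *shape*.

There are finitely many shapes, because $\sum_u(\deg u-2)=2s-2$. If $\Gamma$ has $E$ edges, then
$$\sum_{u\in\Gamma}(\deg u-1)=E+s-1. \tag{3.8}$$

Label the nodes of $\Gamma$, and label and orient its edges. A skeleton of shape $\Gamma$ is described by three choices:

- the vertices placed at the unmarked nodes;
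- the lengths $\ell_1,\dots,\ell_E$ of the paths that replace the edges;
- the internal vertices of these paths.

Every such skeleton has at least one description. If it has no multiple edge, it has exactly $|\mathrm{Aut}\,\Gamma|$ descriptions, where automorphisms act on half-edges and fix the marked vertices. A multiple edge forces some $\ell_e\le2$.

**Step 3: summing over internal vertices.** Fix the nodes and the lengths. The sides of the nodes prescribe the parity of each $\ell_e$. Put $t_e=\sigma\ell_e/2$ and $t=\sum_et_e$. There are $b_l=t/\sigma+O(1)$ internal positions on side $V_l$.

Fill these positions with independent samples from $\pi$ on the appropriate side. Let $\mathcal D$ be the event that the samples are distinct and avoid the nodes. Each internal vertex has exponent $1$ in (3.7), so summing over the internal vertices produces the factor
$$I=\mathbb E\big[(\alpha_1+\alpha_2-\alpha_1\alpha_2)\mathbf 1_{\mathcal D}\big].$$
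We claim that, uniformly in the choice of nodes,
$$I=\sigma\big(te^{-t^2/2}+o(1)\big)\ \text{ uniformly for bounded }t,\qquad I\le C\sigma e^{-ct}\ \text{ for all }t. \tag{3.9}$$

For bounded $t$, the number of coinciding pairs of samples has mean $\sum_l\binom{b_l}2\sigma_l^2=t^2/2+o(1)$. Its total variation distance from a Poisson law is $O(\sigma^{-3}\sum_v\pi_v^3)=O(\pi_*/\sigma)$. A node is sampled with probability $O(\pi_*/\sigma)$. Thus $\mathbb P(\mathcal D)=e^{-t^2/2}+o(1)$.

For general $t$, split the samples into disjoint blocks, each with $\lfloor1/\sigma\rfloor$ samples from each side. The blocks are independent, and each contains no repetition with probability $e^{-1/2}+o(1)$. Hence $\mathbb P(\mathcal D)\le Ce^{-ct}$.

On $\mathcal D$ we have $\alpha_1+\alpha_2=\Sigma+O(\pi_*)$, where $\Sigma$ is the sum of the $\pi$-weights of the samples. Moreover,
$$\mathbb E\Sigma=\sigma t+O(\sigma^2),\qquad\operatorname{Var}\Sigma\le(b_1+b_2)\pi_*\sigma^2\le C(1+t)\pi_*\sigma .$$
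For bounded $t$, this gives $\Sigma/\sigma-t\to0$ in $L^2$, and the term $\alpha_1\alpha_2$ contributes $O(\sigma^2)$ to $I$. The first part of (3.9) follows. The second part follows from the Cauchy–Schwarz inequality.

**Step 4: summing over nodes and lengths.** Define
$$\Delta(\Gamma)=\sum_{u\text{ marked}}(\deg u-1)+\sum_{u\text{ unmarked}}(\deg u-3)\ \ge0 .$$
For $k\ge3$ we have $\sum_v\pi_v^{k-1}\le\sigma^2\pi_*^{k-3}$. So by (3.8), the sum over all choices of nodes of their factors in (3.7) is at most $\sigma^{E+s-1}(\pi_*/\sigma)^{\Delta}$.

Once the nodes are fixed, each $t_e$ ranges over a progression of step $\sigma$. By (3.9), the sum of $I$ over the lengths is $O(\sigma^{1-E})$. The total $\omega$-weight of the shape $\Gamma$ is therefore $O(\sigma^s(\pi_*/\sigma)^\Delta)$. In the same way, the skeletons with some $\ell_e\le2$ have total weight $O(\sigma^{s+1})$.

Shapes with $\Delta=0$ exist: they are those in which the marked vertices are leaves and all other nodes have degree $3$. For such a shape, the sum over nodes equals $(1+o(1))\sigma^{E+s-1}$. Indeed, requiring the nodes to be distinct causes a relative error of only $O(\pi_*^2/\sigma^2)$.

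By (3.9) and convergence of Riemann sums, for every bounded continuous $\varphi$,
$$\sigma^{-s}\sum_{\mathsf S\text{ of shape }\Gamma}\omega(\mathsf S)\,\varphi(\mathsf S)\longrightarrow\frac{\mathbf 1_{\{\Delta(\Gamma)=0\}}}{|\mathrm{Aut}\,\Gamma|}\int_{\mathbb R_+^E}\varphi(t_1,\dots,t_E)\,te^{-t^2/2}\,dt_1\cdots dt_E .$$
Here $\varphi$ is any $\mathrm{Aut}\,\Gamma$-invariant function of the rescaled lengths, and $\varphi(\mathsf S)$ is its value at those of $\mathsf S$.

The rescaled distance matrix is a continuous invariant function of these lengths. Summing over the shapes and normalising gives a limit law that depends only on $s$ and $J$. ∎

### 3.5 Gromov–Hausdorff–Prokhorov convergence

We first record the link with rank-one graphs. Fix $n$, $\gamma$ and the weights on $\mathcal V$. Give every community weight $1$, and let $m\to\infty$. A given community has exactly the two members $i,i'$ with probability $(1+o(1))\gamma^2w_iw_{i'}/(nm)$. It has three or more members with probability $O(m^{-3/2})$. By the Poisson limit theorem,
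$$G\text{ converges in total variation to the graph of Corollary 2.3.} \tag{3.10}$$

*Proof of Theorem 2.2.* **Step 1: finite samples.** Fix $J\ge1$. In each $\mathsf C_k$, sample $u_1,\dots,u_J$ independently from the normalised measure $\mu_k$. Sample one more vertex $u_0$ from $\hat{\mathsf C}_k$, with probability proportional to $z$. For fixed $k$, these vertices are distinct with probability tending to $1$.

Given the vertex sets and surpluses of the components of $B$, the components are independent, and each has the law of $H$ in Section 3.4. For $\hat{\mathsf C}_k$, Proposition 3.3 gives
$$\sigma^2=(1+o_{\mathbb P}(1))\,\varepsilon^2/x_k,\qquad\pi_*=O_{\mathbb P}(z_*/L)=o_{\mathbb P}(\varepsilon).$$
So Proposition 3.4 applies. The masses $x_k$ and the matrices $(d(u_a,u_b))_{0\le a,b\le J}$ converge jointly over $k$. Given $(\zeta_k,s_k)_{k\ge1}$, the limit matrices are independent, and the $k$-th is $\sqrt{\zeta_k}$ times a sample from $\nu_{s_k,J+1}$.

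This limit depends only on $\lambda$ and $J$. In particular, it is unchanged if $u_0$ is also sampled from $\mu_k$.

To identify it, take $w\equiv1$ and choose $\gamma$ so that $1-e^{-\gamma^2/n}=n^{-1}+\lambda n^{-4/3}$. By (3.10), we can let $m$ grow so fast that $G$ is within total variation distance $o(1)$ of $G(n,n^{-1}+\lambda n^{-4/3})$. By the definition of $\mathcal G(\lambda)$, the common limit consists of the masses of the $\mathcal C_k$ and the distances between $J+1$ independent random points in each.

**Step 2: the samples become dense.** Fix $k$ and $\delta\in(0,1)$. Write $U_J=\{u_1,\dots,u_J\}$. By Step 1 and the compactness of $\mathcal C_k$,
$$\lim_{J\to\infty}\limsup_{N\to\infty}\mathbb P\big(d(u_0,U_J)>\delta\big)=0 .$$

Suppose that $\mathcal T(\delta,\eta)$ fails and that some $v\in\hat{\mathsf C}_k$ satisfies $d(v,U_J)>2\delta$. The ball of radius $\delta$ around $v$ then has weight greater than $\eta L$, and all its points are further than $\delta$ from $U_J$. Hence, for any $R>0$,
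$$\mathbb P(U_J\text{ is not $2\delta$-dense in }\hat{\mathsf C}_k)\le\mathbb P(\mathcal T(\delta,\eta))+\mathbb P\big(z(\hat{\mathsf C}_k)>RL\big)+\frac R\eta\,\mathbb P\big(d(u_0,U_J)>\delta\big).$$
By Lemma 3.2 and Proposition 3.3, the left side tends to $0$ as $N\to\infty$ and then $J\to\infty$.

**Step 3: the product topology.** By Step 2, with probability close to $1$, the space $\mathsf C_k$ can be partitioned into a bounded number $J_0$ of cells of diameter at most $4\delta$. Choose such a partition as a function of the graph alone. On these cells, the empirical measure of $J$ samples differs from the normalised $\mu_k$ by a total of at most $\sqrt{J_0/J}$ in expectation.

Give each of $u_1,\dots,u_J$ the mass $x_k/J$. By the last bound and Step 2, the GHP distance between this finite space and the rescaled $\mathsf C_k$ tends to $0$ in probability, as $N\to\infty$ and then $J\to\infty$. The same approximation holds for $\mathcal C_k$, whose measure has full support.

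For fixed $J$, the finite spaces converge jointly over $k$, by Step 1. The approximation theorem (A5) now gives convergence in the product GHP topology.

**Step 4: the remaining components.** Let $\Theta=\sup_kk^{1/3}\varepsilon D_k$. Summing (2.1) over $k$ shows that $\Theta$ is tight.

Suppose that $\mathcal T(\delta,\eta)$ fails and that $\sup_{k>K}z(\hat{\mathsf C}_k)\le\eta L$. Then every component of rank above $K$ has $d$-diameter less than $\delta$. For $q>3$, it follows that
$$\sum_{k>K}(\operatorname{diam}_d\mathsf C_k)^q\le\sum_{k\ge1}\min\big(\delta,\Theta k^{-1/3}\big)^q\le C_q\,\Theta^3\delta^{q-3}.$$
Choose $\delta$ small, then $\eta$ by Lemma 3.2, and then $K$ by statement 3 of Proposition 3.3. That statement also controls the masses. We conclude that
$$\sum_{k>K}\big((\operatorname{diam}_d\mathsf C_k)^q+x_k^q\big)\longrightarrow0$$
in probability, as $N\to\infty$ and then $K\to\infty$.

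By Step 3 and Fatou's lemma, the corresponding tail sums for $\mathcal G(\lambda)$ also tend to $0$. Applying (A5) to the sequences truncated at rank $K$ completes the proof. ∎

*Proof of Theorem 2.1, Corollary 2.3 and the rest of Theorem 2.4.* For Theorem 2.1, take $w\equiv f\equiv1$ and $\gamma=-\sqrt{nm}\log(1-p)$. Then $\gamma^2=nmp^2(1+O(p))$, and $p=O(1/N)=o(\varepsilon)$, so (C) holds.

Corollary 2.3 follows from Theorem 2.2 and (3.10), by letting $m$ grow fast enough.

The largest diameter is a continuous function in the $\ell^q$-GHP topology, so $\varepsilon D_1$ converges in distribution. By (2.1), $\exp(t\varepsilon D_1)$ is uniformly integrable for every $t$. ∎

### 3.6 Optimality of the exponents

*Proof of Proposition 2.5.* We use three results of Janson and Spencer [JS07, Theorems 1.2, 3.1 and 4.1].

- The number of $\zeta_k\ge x$ has finite mean and variance, both asymptotic to $(2/(9\pi))^{1/2}x^{-3/2}$ as $x\to0$.
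- Given the masses, the surpluses are independent. The probability that a component of mass $x$ has surplus $0$ tends to $1$ as $x\to0$.
- The masses of the components of surplus $0$ have intensity $(2\pi)^{-1/2}x^{-5/2}\exp\big(-((x-\lambda)^3+\lambda^3)/6\big)$.

Apply Chebyshev's inequality and the Borel–Cantelli lemma along $x=2^{-l}$. The first result then gives $\zeta_k\asymp k^{-2/3}$ almost surely, so $\sum_k\zeta_k^{3/2}=\infty$. By the second result and Section 1.2, the events $\{\operatorname{diam}\mathcal C_k\ge\sqrt{\zeta_k}\}$ are independent given the masses, and their probabilities are bounded away from $0$. This proves the first claim.

Now let $x=\sqrt A\ge1$. The number of components with surplus $0$ and mass in $[x,2x]$ has mean at least $e^{-Cx^3}$. Its second moment is bounded uniformly in $x\geq1$. By the Cauchy–Schwarz inequality, such a component exists with probability at least $e^{-C'x^3}$. Its diameter exceeds $x^2$ with conditional probability at least $e^{-x^3/2}$. This proves the second claim. ∎

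### 3.7 Total variation distance between the largest components

*Proof of Theorem 2.6.* Let $\mathbf P$ and $\mathbf Q$ be the laws of the union of the $K$ largest components in $G(n,m,p)$ and in $G(n,p_e)$, respectively. Note that $np_e=1+(\lambda+o(1))n^{-1/3}$.

Fix $R$. Call a labelled graph $F$, with $b$ vertices and $\ell$ edges, *regular* if

- it is triangle-free and $|\ell-b|\le R$, and
- it has $K$ components, each of size between $n^{2/3}/R$ and $Rn^{2/3}$.

The $\mathbf Q$-probability of being regular tends to $1$ as $n\to\infty$ and then $R\to\infty$. For the sizes and surpluses, this is the theorem of [A97]. As for triangles, $G(n,p_e)$ has $O(1)$ of them in expectation. Given that a particular triangle is present, comparison with a branching process shows that it lies in a component of size at least $n^{2/3}/R$ with probability $o(1)$.

All estimates below are uniform over regular $F$.

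**Probability that $F$ is a union of components.** Denote this probability by $\mathbf P_0(F)$ and $\mathbf Q_0(F)$ in the two models. With $\Pi=b(n-b)+\binom b2$,
$$\mathbf Q_0(F)=p_e^\ell(1-p_e)^{\Pi-\ell}=(1+o(1))\,(mp^2)^\ell e^{-m\Pi p^2}.$$

Put $\rho=np$, so that $\rho\sim\sqrt{n/m}\to0$. The members of a given community form a prescribed pair with probability $\beta_2=p^2(1-p)^{n-2}$. A community meets $F$ and has at least two members with probability
$$\beta=1-(1-p)^b-bp(1-p)^{n-1}=\Pi p^2-\big(\tfrac12+o(1)\big)bn^2p^3 .$$

Since $F$ is triangle-free, it is a union of components exactly when every community of the latter kind is an edge of $F$, and every edge of $F$ occurs in this way. Writing $(m)_\ell$ for the falling factorial, we get
$$(m)_\ell\,\beta_2^\ell(1-\beta)^{m-\ell}\le\mathbf P_0(F)\le(m)_\ell\,\beta_2^\ell(1-\beta+\ell\beta_2)^{m-\ell}.$$
The lower bound is the probability of the sub-event $\mathcal E_F$ on which each edge occurs exactly once. The two bounds are asymptotically equal, because $m\ell\beta_2=O(b/n)\to0$.

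Using $b^2/m=o(b\rho)$ and $\beta=O(b/m)$, we find
$$(m)_\ell\,\beta_2^\ell=(mp^2)^\ell e^{-(1+o(1))b\rho},\qquad(1-\beta)^{m-\ell}=e^{-m\Pi p^2+(1/2+o(1))b\rho}.$$
Since $b\rho\sim bn^{-2/3}\cdot n^{7/6}m^{-1/2}$, it follows that
$$\mathbf P_0(F)=\big(e^{-abn^{-2/3}/2}+o(1)\big)\,\mathbf Q_0(F). \tag{3.11}$$

**The rest of the graph.** Given $\mathcal E_F$, the graph outside $F$ is $G(n-b,m',p)$, where $m'$ is the number of communities that miss $F$. The conditional mean of $m-m'$ is at most $\ell+mbp=o(mn^{-1/3})$. Hence
$$(n-b)m'p^2=1+\big(\lambda-bn^{-2/3}+o_{\mathbb P}(1)\big)n^{-1/3}.$$

The Erdős–Rényi graph outside $F$ has the same window parameter $\lambda-bn^{-2/3}+o(1)$. The law of $\zeta_1$ has no atoms [JS07]. So by Theorem 2.1 and [A97], the probability that no outside component outranks a component of $F$ is the same in the two models, up to $o(1)$. Uniformity in $F$ follows by extracting subsequences along which the rescaled component sizes of $F$ converge. Together with (3.11), this gives
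$$\mathbf P(F)=e^{-abn^{-2/3}/2}\,\mathbf Q(F)+o(1)\,\mathbf Q_0(F).$$

The sum of $\mathbf Q_0(F)$ over regular $F$ is at most the $K$-th moment of the number of components of $G(n,p_e)$ of size at least $n^{2/3}/R$. This moment is bounded [JS07, Proposition 1.4 and Remark 1.5]. Therefore
$$\sum_{F\text{ regular}}\min\big(\mathbf P(F),\mathbf Q(F)\big)=\sum_{F\text{ regular}}e^{-abn^{-2/3}/2}\,\mathbf Q(F)+o(1).$$
The remaining $F$ contribute at most $\mathbf Q(\text{not regular})$ to $\sum_F\min(\mathbf P(F),\mathbf Q(F))$, and this full sum equals $1-d_{\rm TV}(\mathbf P,\mathbf Q)$. Under $\mathbf Q$ we have $bn^{-2/3}\Rightarrow\zeta_1+\dots+\zeta_K$. Letting $n\to\infty$ and then $R\to\infty$ proves the theorem. ∎

## Appendix A. Standard tools

**(A1) Harris and BK inequalities** [G99, Chapter 2]. Suppose that finitely many edges are present independently. Decreasing events are positively correlated. The probability that several increasing events are realised on pairwise disjoint edge sets is at most the product of their probabilities.

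**(A2) Martingale central limit theorem** [EK86, Theorem 7.1.4]. Consider martingales that start from $0$ and whose jumps are bounded by constants tending to $0$. Suppose that their predictable quadratic variations are continuous and converge in probability to $\theta t$ for each $t$. Then the martingales converge in distribution to $\sqrt\theta\,W$, locally uniformly.

**(A3) Matrix-tree theorem** [Ch82]. Given conductances and a non-empty set of roots, consider the spanning forests with exactly one root in each tree. The sum over these forests of the product of their conductances equals the determinant of the Laplacian with the rows and columns of the roots deleted.

**(A4) Birthday approximation** (from [AGG89, Theorem 1]). Among $b$ independent samples from a distribution $\pi$, the number of equal pairs is within total variation distance $Cb^3\sum_v\pi_v^3$ of the Poisson law with the same mean.

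**(A5) Approximation theorem** [Bi99, Theorem 3.2]. Work in a separable metric space. Suppose that $X_{N,J}\Rightarrow X_J$ for each $J$ and that $X_J\Rightarrow X$. Suppose also that the distance between $X_N$ and $X_{N,J}$ tends to $0$ in probability as $N\to\infty$ and then $J\to\infty$. Then $X_N\Rightarrow X$.

## References

[A97] D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997).

[ABG10] L. Addario-Berry, N. Broutin, C. Goldschmidt. Critical random graphs: limiting constructions and distributional properties. *Electron. J. Probab.* 15 (2010).

[ABG12] L. Addario-Berry, N. Broutin, C. Goldschmidt. The continuum limit of critical random graphs. *Probab. Theory Related Fields* 152 (2012).

[ABGM17] L. Addario-Berry, N. Broutin, C. Goldschmidt, G. Miermont. The scaling limit of the minimum spanning tree of the complete graph. *Ann. Probab.* 45 (2017).

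[AGG89] R. Arratia, L. Goldstein, L. Gordon. Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17 (1989).

[AL98] D. Aldous, V. Limic. The entrance boundary of the multiplicative coalescent. *Electron. J. Probab.* 3 (1998).

[ALW16] S. Athreya, W. Löhr, A. Winter. The gap between Gromov-vague and Gromov–Hausdorff-vague topology. *Stochastic Process. Appl.* 126 (2016).

[B23] A. Blanc-Renaudie. Diameter and long paths in critical digraph. arXiv:2305.04815.

[BBN20] M. Brennan, G. Bresler, D. Nagaraj. Phase transitions for detecting latent geometry in random graphs. *Probab. Theory Related Fields* 178 (2020).

[BDW21] N. Broutin, T. Duquesne, M. Wang. Limits of multiplicative inhomogeneous random graphs and Lévy trees: limit theorems. *Probab. Theory Related Fields* 181 (2021).

[Bi99] P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.

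[BSW17] S. Bhamidi, S. Sen, X. Wang. Continuum limit of critical inhomogeneous random graphs. *Probab. Theory Related Fields* 169 (2017).

[C24a] D. Clancy Jr. Near-critical bipartite configuration models and their associated intersection graphs. arXiv:2410.11975.

[C24b] D. Clancy Jr. Component sizes of rank-2 multiplicative random graphs. arXiv:2410.09224.

[Ch82] S. Chaiken. A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3 (1982).

[CHS21] S. Chatterjee, J. Hanson, P. Sosoe. Subcritical connectivity and some exact tail exponents in high dimensional percolation. arXiv:2107.14347.

[CP00] M. Camarri, J. Pitman. Limit distributions and random trees derived from the birthday problem with unequal probabilities. *Electron. J. Probab.* 5 (2000).

[EK86] S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

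[F19] L. Federico. Critical scaling limits of the random intersection graph. arXiv:1910.13227.

[G99] G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.

[HW25] A. Haig, M. Wang. Random bipartite graphs with i.i.d. weights and applications to inhomogeneous random intersection graphs. Preprint, 2025.

[JS07] S. Janson, J. Spencer. A point process describing the component sizes in the critical window of the random graph evolution. *Combin. Probab. Comput.* 16 (2007). Numbering as in arXiv:math/0505529.

[KSS99] M. Karoński, E. Scheinerman, K. Singer-Cohen. On random intersection graphs: the subgraph problem. *Combin. Probab. Comput.* 8 (1999).

[L19] V. Limic. The eternal multiplicative coalescent encoding via excursions of Lévy-type processes. *Bernoulli* 25 (2019).

[NP08] A. Nachmias, Y. Peres. Critical random graphs: diameter and mixing time. *Ann. Probab.* 36 (2008).

[W25] M. Wang. Large random intersection graphs inside the critical window and triangle counts. *Electron. J. Probab.* (2025). arXiv:2309.13694.
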